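\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\UU{\mathcal U}
\def\Hdim{\dim_{\mathrm H}}
\def\Pdim{\dim_{\mathrm P}}
\def\eps{\varepsilon}

\title{Dirichlet uniform approximation to a prescribed target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $y$ be a real number and let $\tau>1$. We study the set of $\theta$ such that, for every large $Q$, the inequality $\|n\theta-y\|<Q^{-\tau}$ has a solution $1\le n\le Q$. Its size was left open by Kim and Liao. We show that its packing dimension is $1-\tau/2$ for every irrational $y$ if $\tau\le\sqrt2$, and for every algebraic irrational $y$ if $\tau\le 2$. Its Hausdorff dimension is zero when $y$ is a Liouville number. For every other irrational $y$, it equals $(2-\tau)^2/(\sqrt2+\sqrt{\tau^2-\tau})^2$ on an explicit interval of exponents starting at $1$. For algebraic irrational $y$ this interval contains $(1,9/8]$, and the formula is a lower bound for all $\tau<2$.
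\end{abstract}

\maketitle

\section{Introduction}

Write $\|t\|$ for the distance between a real number $t$ and $\mathbb Z$. By Dirichlet's theorem of 1842, the system
\[ 1\le n\le Q,\qquad \|n\theta\|<Q^{-1} \]
can be solved for every real $\theta$ and every $Q\ge1$. A statement of this kind, valid for all large $Q$, is called \emph{uniform}. One that only gives infinitely many solutions is called \emph{asymptotic}.

For the inhomogeneous inequality $\|n\theta-y\|<n^{-\tau}$ with $\tau\ge 1$, the asymptotic dimension theory does not depend on the number which is held fixed. In 1998, Levesley \cite{Le} extended the Jarn\'ik--Besicovitch theorem: for each $y$, the $\theta$ giving infinitely many solutions form a set of Hausdorff dimension $2/(1+\tau)$. In 2003, Bugeaud \cite{Bu} and Schmeling and Troubetzkoy \cite{ST} proved that, for each irrational $\theta$, the corresponding set of $y$ has dimension $1/\tau$.

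The uniform theory concerns the condition
\begin{equation}\label{unif}
\min_{1\le n\le Q}\|n\theta-y\|<Q^{-\tau}\quad\text{for all large real }Q,
\end{equation}
and the two sets
\[
\UU_\tau[\theta]:=\{y\in\mathbb R:\ \eqref{unif}\text{ holds}\},\qquad
\UU_\tau(y):=\{\theta\in\mathbb R:\ \eqref{unif}\text{ holds}\}.
\]
Kim and Liao \cite{KL} expressed the Hausdorff dimension of the first set through the continued fraction of $\theta$. T.~Kim and Neckrasov \cite{KN} recently extended their formulae to matrices.

Much less is known about the second set. It always contains the countable set
\[ T(y):=\{(y+m)/n:\ n\ge1,\ m\in\mathbb Z\}, \]
and Khintchine \cite{Kh} showed in 1926 that $\UU_\tau(0)=T(0)=\mathbb Q$ for $\tau>1$. The problem of measuring $\UU_\tau(y)$ for a general target $y$ was raised in \cite{KL}, and again by Kleinbock and Wadleigh \cite[\S7]{KW} and by Das, Fishman, Simmons and Urba\'nski \cite[\S5.8]{DFSU}. For $\tau<1$ the set has full measure, and T.~Kim and W.~Kim \cite{KK} found the dimension of its complement. For $\tau>1$, Aggarwal \cite{Ag} proved that its packing dimension is at most $1/(1+\tau)$. Lower bounds are available in higher dimensions, from Schleischitz \cite{Sc} for exponents below $1$ and from Mirzadeh \cite{Mi} for singular affine forms with a rational target. They do not apply to $\UU_\tau(y)$ with $\tau>1$.

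Here we compute dimensions of $\UU_\tau(y)$ for individual targets such as $\sqrt2$, $e$ and $\pi$. We write $\Hdim$ and $\Pdim$ for Hausdorff and packing dimension. The irrationality exponent of an irrational $y$ is
\[ \mu(y):=\sup\{\kappa:\ \|qy\|<q^{1-\kappa}\text{ for infinitely many }q\ge 1\}\in[2,\infty], \]
which is $1+w(y)$ in the notation of \cite{KL}. For $1<\tau<2$, put
\[ d(\tau):=\left(\frac{2-\tau}{\sqrt2+\sqrt{\tau(\tau-1)}}\right)^{2}. \]

\begin{theorem}\label{thmH}
Let $1<\tau<2$.

\noindent (i) If $y$ is irrational and $\mu(y)^2<2\tau/(\tau-1)$, then $\Hdim\UU_\tau(y)\ge d(\tau)$.

\noindent (ii) If $\tau\le 9/8$, then $\Hdim\UU_\tau(y)\le d(\tau)$ for every real $y$. In this range, therefore,
\[ \Hdim\UU_\tau(y)=d(\tau)\quad\text{for every $y$ as in (i).} \]

\noindent (iii) The set of $y$ with $\Hdim\UU_\tau(y)\ne d(\tau)$ has Hausdorff dimension less than $1$.
\end{theorem}

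When $\mu(y)=2$, the hypothesis of (i) holds for all $\tau<2$. By (iii), the bound in (i) cannot be raised for any $\tau$. Some hypothesis on $y$ is needed, because the dimension does depend on the target, unlike in Levesley's theorem.

\begin{theorem}\label{thmO}
Let $1<\tau<2$, and let $y$ be irrational with $\mu(y)=\mu$. Then
\[ \frac{(2-\tau)^2}{11\mu}\le\Hdim\UU_\tau(y)\le\frac1{(\tau-1)(\mu-1)}. \]
In particular, $\Hdim\UU_\tau(y)=0$ if and only if $y$ is a Liouville number.
\end{theorem}

Thus only two behaviours are possible immediately to the right of $\tau=1$: the function $\tau\mapsto\Hdim\UU_\tau(y)$ either vanishes or coincides with $d(\tau)$. The packing dimension is less sensitive to $y$.

\begin{theorem}\label{thmP}
Let $\tau>1$. If $y$ is rational or $\tau>\mu(y)$, then $\UU_\tau(y)=T(y)$. If $y$ is irrational and $\tau\le\mu=\mu(y)$, then
\[
\max\left\{1-\frac\tau2,\frac{\mu-\tau}{(2+\tau)\mu-\tau}\right\}
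\le\Pdim\UU_\tau(y)\le
\max\left\{1-\frac\tau2,\frac{\mu-\tau}{(2+\tau)\mu-2\tau-1}\right\},
\]
where the two fractions involving $\mu$ are read as $1/(2+\tau)$ if $\mu=\infty$. In particular,
\[ \Pdim\UU_\tau(y)=1-\frac\tau2 \]
for every irrational $y$ if $1<\tau\le\sqrt2$, and for all $1<\tau\le2$ if $\mu(y)=2$.
\end{theorem}

For finite $\mu$, both bounds equal $1-\tau/2$ as soon as $(\mu-2)(\tau^2-2)\le2-\tau$. Example~\ref{exL} shows that $\sqrt2$ cannot be replaced by a larger number.

\begin{remark}
We expect that $\Hdim\UU_\tau(y)=d(\tau)$ for all $1<\tau<2$ whenever $\mu(y)=2$. For $\tau>9/8$ we have not proved this: the lower bound holds for each such $y$, but the upper bound only outside the exceptional set in Theorem~\ref{thmH}~(iii). The exponent $\tau=1$ is not treated here.
\end{remark}

The main difficulty is in Theorem~\ref{thmH}~(i). We build a Cantor set around points $(y+m)/n$, and the construction stops at any point which is too close to a rational number. The points in use are so sparse that an average over all $(n,m)$ says nothing about them, and no average over $y$ is available. Lemma~\ref{inherit} overcomes this. It shows that if a bounded number of suitable children of a point are too close to rationals, then so is their parent. Going back a few generations then contradicts the Diophantine condition on $y$.

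Several ideas come from earlier work. Lemma~\ref{inherit} was suggested by the treatment of major arcs in Huxley's work on rational points close to a curve \cite{Hu}. Grouping best approximations by direction follows Cheung \cite{Ch}. The optimization over a ratio of consecutive scales resembles the one of Bugeaud and Liao \cite{BL}.

Section~\ref{sec2} contains the lemmas on the structure of $\UU_\tau(y)$. We prove Theorem~\ref{thmH} in Section~\ref{sec3}, and Theorems~\ref{thmO} and \ref{thmP} in Section~\ref{sec4}. Section~\ref{sec5} gives examples.

\section{Chains and Cantor structures}\label{sec2}

Throughout, $\tau>1$ and $\eps:=2-\tau$. Logarithms are to base $2$, and $z^+=\max(z,0)$. Implied constants may depend on $\tau$ and on other parameters fixed in the course of a proof.

A \emph{node} is a pair of integers $\nu=(n,m)$ with $n\ge1$. Its \emph{height} is $n$ and its \emph{centre} is $\xi(\nu)=(y+m)/n$. For $v=(q,p)\in\mathbb Z^2$, put
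\[ u(\nu,v):=n\big(q\xi(\nu)-p\big)=qy-r,\qquad\text{where } r=np-mq. \]
The integer $r$ does not change when $\nu$ is replaced by $\nu+cv$. Hence, for $q\ge1$ and $c\ge0$,
\begin{equation}\label{pencil}
\xi(\nu+cv)-\frac pq=\frac{y-r/q}{n+cq}.
\end{equation}

We first attach a sequence of nodes to each nontrivial point of $\UU_\tau(y)$.

\begin{lemma}\label{struct}
There is a constant $A=A(\tau)$ with the following property. For every $\theta\in\UU_\tau(y)\setminus T(y)$ there are nodes $\nu_j=(n_j,m_j)$, primitive vectors $v_j=(q_j,p_j)$ and positive integers $c_j$, with $n_1$ as large as we please, such that $\nu_{j+1}=\nu_j+c_jv_j$ and
\begin{gather}
|\theta-\xi(\nu_j)|\le \frac{A}{n_jn_{j+1}^{\tau}},\qquad
\left|\theta-\frac{p_j}{q_j}\right|\le \frac{A}{n_{j+1}^{1+\tau}},\label{s1}\\
q_j\ge \frac{c_{j-1}n_j^\tau}{A},\qquad
\left|y-\frac{r_j}{q_j}\right|\le \frac{A}{n_{j+1}^{\tau}},\qquad
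\frac{r_j}{q_j}\ne\frac{r_{j+1}}{q_{j+1}}\label{s2}
\end{gather}
for all $j\ge1$. Here $r_j=n_jp_j-m_jq_j$ and $c_0=1$.
\end{lemma}

\begin{proof}
The numbers $\|n\theta-y\|$ are positive and have infimum $0$, so $\theta$ is irrational. Call $(n,m)$ a record if its error $|n\theta-m-y|$ equals $\|n\theta-y\|$ and is smaller than $\|n'\theta-y\|$ for all $1\le n'<n$. There are infinitely many records. Join consecutive ones by segments. The error is unbounded along any ray of rational slope, so the resulting polygonal line has infinitely many corners. Let these be the $\nu_j$, and write $\nu_{j+1}-\nu_j=c_jv_j$ with $v_j$ primitive and $c_j\ge1$. Then $p_j/q_j\ne p_{j+1}/q_{j+1}$.

Let $j$ be large, $\delta_j=q_j\theta-p_j$ and $Q=(n_j+n_{j+1})/2$. The last record of height at most $Q$ is $\nu_j+av_j$ for some $0\le a\le c_j/2$. This record and $\nu_{j+1}$ both have error less than $Q^{-\tau}$. With $B=5\cdot2^\tau$, it follows that
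\[ c_j|\delta_j|\le4Q^{-\tau}\le Bn_{j+1}^{-\tau},\qquad
|n_j\theta-m_j-y|\le5Q^{-\tau}\le Bn_{j+1}^{-\tau}. \]
This gives the first inequality of \eqref{s1}. Next,
\[ 1\le|q_j\delta_{j-1}-q_{j-1}\delta_j|\le\frac{Bq_j}{c_{j-1}n_j^\tau}+Bn_{j+1}^{1-\tau}, \]
and the last term tends to $0$. So $q_j\ge c_{j-1}n_j^\tau/(2B)$ for large $j$. In particular $q_j\ge n_j$ and $n_{j+1}\le2c_jq_j$, whence $|\theta-p_j/q_j|\le 2Bn_{j+1}^{-1-\tau}$. By \eqref{pencil},
\[ |y-r_j/q_j|=n_j|\xi(\nu_j)-p_j/q_j|\le3Bn_{j+1}^{-\tau}. \]
Finally, $r_j/q_j$ and $r_{j+1}/q_{j+1}$ are the images of $p_j/q_j$ and $p_{j+1}/q_{j+1}$ under $x\mapsto n_{j+1}x-m_{j+1}$, so they are distinct. Take $A=3B$ and discard finitely many terms.
\end{proof}

Fix a node $\nu_1$ of large height. Let $\UU(\nu_1)$ be the set of $\theta$ admitting a sequence as in Lemma~\ref{struct} which starts at $\nu_1$. Both dimensions are countably stable, so it suffices to prove our upper bounds for $\UU(\nu_1)$.

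To count the sequences, put
\[ x_i=\lfloor\log n_i\rfloor,\qquad \gamma_i=\lfloor\log c_i\rfloor,\qquad \ell_i=x_{i+1}-\gamma_i. \]
Let $J_x(y)$ be the dyadic interval of length $2^{-\lceil\tau x\rceil}$ containing $y$. A \emph{chain} for $y$ is a finite sequence $\nu_1,\dots,\nu_j$, where $\nu_{i+1}=\nu_i+c_iv_i$ with $v_i$ primitive and $c_i\ge1$, such that
\[ q_i\ge c_{i-1}n_i^\tau/A,\qquad
\operatorname{dist}\big(r_i/q_i,\,J_{x_{i+1}}(y)\big)\le A2^{-\tau x_{i+1}}\qquad(1\le i<j). \]
Initial segments of the sequences in Lemma~\ref{struct} are chains. The \emph{type} of a chain is $t_j=(x_1,\gamma_1,x_2,\dots,\gamma_{j-1},x_j)$. Since $n_1$ is large, every chain satisfies $q_i\asymp2^{\ell_i}$ and
\begin{equation}\label{grow}
\ell_i\ge\tau x_i+\gamma_{i-1}-O(1),\qquad x_{i+1}\ge\ell_i\ge\frac{1+\tau}2\,x_i.
\end{equation}
We only consider types obeying \eqref{grow}. For these $j\ll\log x_j$, and so
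\begin{equation}\label{types}
\#\{\text{types with }x_j\le X\}\le2^{O(\log^2X)}.
\end{equation}
Let $N(t_j,y)$ be the number of chains for $y$ of type $t_j$, and put
\[ z_j=2\ell_j-x_j-\tau x_{j+1}=\eps x_{j+1}-x_j-2\gamma_j,\qquad
H_j=\sum_{i<j}(z_i^++\gamma_i). \]

\begin{lemma}\label{count}
Let $t_{j+1}$ be a type extending $t_j$.

\noindent (i) In extending a chain of type $t_j$ to one of type $t_{j+1}$, there are $O(2^{z_j^+})$ choices for $v_j$ and at most $2^{\gamma_j}$ choices for $c_j$. Moreover,
\[ N(t_j,y)\le2^{H_j+O(j)}\qquad\text{and}\qquad H_j\le x_j. \]

\noindent (ii) The function $N(t_j,\cdot)$ is constant on $J=J_{x_j}(y)$, and the mean of $N(t_{j+1},\cdot)$ over $J$ is $O(2^{z_j+\gamma_j}N(t_j,y))$.
\end{lemma}

\begin{proof}
(i) As $v_j$ runs over primitive vectors with $q_j\asymp2^{\ell_j}$, the numbers $r_j/q_j=n_jp_j/q_j-m_j$ are $\gg2^{x_j-2\ell_j}$ apart. They must lie in an interval of length $O(2^{-\tau x_{j+1}})$, which leaves $O(1+2^{z_j})$ choices. The bound for $N(t_j,y)$ follows by induction. Since $z_i^+\le\ell_i-x_i$, we have $z_i^++\gamma_i\le x_{i+1}-x_i$, and thus $H_j\le x_j$.

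(ii) Dyadic intervals are nested, so the chains of type $t_j$ are the same for all points of $J$. Fix one of them. By \eqref{grow} we have $|J|\gg2^{x_j-2\ell_j}$. Hence only $O(|J|2^{2\ell_j-x_j})$ of the numbers $r_j/q_j$ lie within $O(|J|)$ of $J$. Each of them is admissible for a set of targets of measure $O(2^{-\tau x_{j+1}})$. It remains to sum over $c_j$ and over the chains.
\end{proof}

We turn to the construction of subsets of $\UU_\tau(y)$. For a node $\nu=(n,m)$, let
\[ I(\nu,Q)=\{\theta:\ |n\theta-m-y|\le Q^{-\tau}\}. \]
Suppose that $Q_i$ increases to infinity and that $\mathcal N_i$ is a finite set of nodes of height at most $Q_i$. Then
\begin{equation}\label{cantor}
F:=\bigcap_{i\ge1}\ \bigcup_{\nu\in\mathcal N_i}I(\nu,Q_{i+1})\subset\UU_\tau(y),
\end{equation}
because a node of $\mathcal N_i$ provides a solution for every $Q\in[Q_i,Q_{i+1})$.

We call a node $\nu=(n,m)$ \emph{$(X,U)$-free} if no nonzero $v=(q,p)\in\mathbb Z^2$ satisfies
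\[ |q|\le nX\qquad\text{and}\qquad|u(\nu,v)|\le U. \]
A free node has many children. This is the usual ubiquity argument for Farey fractions.

\begin{lemma}\label{farey}
Let $\tau<2$, let $C\ge1$ be an integer, and put $K=320C$. Let $Q$ be large in terms of $C$ and $\tau$, and let $\nu$ be a $(KQ^{\tau-1},Kn/Q)$-free node of height $n\le Q/K$. Then there are $\gg Q^{\eps}/n$ primitive vectors $v=(q,p)$ with
\begin{equation}\label{sizes}
Q/K\le q\le Q/(2C),\qquad \tfrac14qQ^{-\tau}\le|u(\nu,v)|\le\tfrac12qQ^{-\tau}.
\end{equation}
Choose an integer $1\le c\le C$ for each of them. Then the nodes $\nu+cv$ have heights in $[Q/K,Q]$. For any $Q'\ge Q$, the intervals $I(\nu+cv,Q')$ lie in $I(\nu,Q)$ and are separated by gaps of at least $Q^{-2}$.
\end{lemma}

\begin{proof}
Write $\xi=\xi(\nu)$, $\rho=1/(nQ^\tau)$, $R=Q/(2C)$ and $T_0=160/(\rho R)=nKQ^{\tau-1}$. To each $x\in[\xi+0.3\rho,\xi+0.4\rho]$, Dirichlet's theorem assigns a reduced fraction $p/q$ with $q\le R$ and $|qx-p|<1/R$. If $q\le T_0$, then $n|q\xi-p|\le65n/R\le Kn/Q$, contrary to freeness. So $q>T_0$. Therefore $|x-p/q|<\rho/160$ and $p/q\in[\xi+\rho/4,\xi+\rho/2]$.

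The last interval contains at most $1+\rho T^2$ fractions with $T<q\le2T$. Each of them is assigned to a set of $x$ of measure at most $2/(TR)$. Summing over $T=2^iT_0<R/160$, we see that the fractions with $q\le R/160$ account for measure at most
\[ \frac4{T_0R}+\frac{4\rho}{160}=\frac\rho{20}. \]
The remaining $x$ have measure at least $\rho/20$. They require at least $\rho R^2/6400$ fractions with $q>R/160=Q/K$, and these satisfy \eqref{sizes}.

For such a fraction $q\ge n$, so $\max(2n,Q/K)\le n+cq\le Q$. By \eqref{pencil}, the centre of $\nu+cv$ lies between $\xi$ and $p/q$, within $KQ^{-1-\tau}$ of $p/q$. The radius of $I(\nu+cv,Q')$ is at most $\min(\rho/2,KQ^{-1-\tau})$, while that of $I(\nu,Q)$ is $\rho$. Finally, the fractions are at least $4Q^{-2}$ apart, and $\tau>1$.
\end{proof}

To iterate Lemma~\ref{farey} we need children which are free in their turn. The bounded parameter $c$ is enough to find them.

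\begin{lemma}\label{inherit}
Let $2\le k\le C$ be integers. There is $L=L(C)$ with the following property. Let $\nu=(n,m)$ be a node, let $v=(q,p)$ be primitive with $q\ge1$, and put $u=u(\nu,v)$. Let $X\ge1$ and $U>0$ satisfy
\begin{equation}\label{hyp}
U<|u|\le1\qquad\text{and}\qquad qU\le nX|u|.
\end{equation}
If $\nu+cv$ fails to be $(X,U)$-free for $k$ distinct integers $c\in[1,C]$, then $\nu$ is not $(\Lambda X,\Lambda U)$-free, where $\Lambda=LX^{1/(k-1)}$.
\end{lemma}

\begin{proof}
For $v'=(q',p')$, put $D(v')=pq'-qp'$. For all $c\ge0$, direct calculation gives
\begin{align}
u(\nu+cv,v')&=u(\nu,v')+cD(v'),\label{id1}\\
q\,u(\nu+cv,v')-q'u&=(n+cq)D(v').\label{id2}
\end{align}
All sums below run over the $k$ given values of $c$. For each of them choose $v_c=(q_c,p_c)\ne0$ with $|q_c|\le(n+cq)X$ and $|u(\nu+cv,v_c)|\le U$, and let $D_c=D(v_c)$. By \eqref{id2},
\[ |D_c|\le U+X|u|\le2X|u|\le2X. \]
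Also $D_c\ne0$. Otherwise $v_c$ would be a nonzero multiple of $v$, and then $|u(\nu+cv,v_c)|\ge|u|>U$.

By the pigeonhole principle there are integers $a_c$, not all zero, with
\[ \sum a_cD_c=0\qquad\text{and}\qquad |a_c|\ll X^{1/(k-1)}. \]
The Vandermonde determinant shows that the sums $\sum a_cD_cc^{-h}$, $0\le h\le k-1$, do not all vanish. Let $h$ be the first index for which the sum is nonzero. Then $h\ge1$, and the integers $b_c=a_c(C!/c)^h$ satisfy
\[ \sum b_c\,cD_c=0,\qquad \sum b_cD_c\ne0,\qquad B:=\sum|b_c|\ll X^{1/(k-1)}. \]

Consider $v_0=(q_0,p_0)=\sum b_cv_c$. We have $0<|D(v_0)|\le2BX|u|$, so $v_0\ne0$. By \eqref{id1},
\[ |u(\nu,v_0)|=\Big|\sum b_c\,u(\nu+cv,v_c)\Big|\le BU. \]
Now \eqref{id2} with $c=0$, together with \eqref{hyp}, gives
\[ |q_0u|\le qBU+2nBX|u|\le3nBX|u|. \]
So $|q_0|\le3nBX$, and $\nu$ is not $(3BX,3BU)$-free.
\end{proof}

\section{Proof of Theorem~\ref{thmH}}\label{sec3}

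The lower bound uses the following standard estimate.

\begin{fact}[{\cite[Example 4.6]{Fa}}]\label{falc}
Let $E_1\supset E_2\supset\cdots$ be nonempty finite unions of disjoint closed intervals whose lengths tend to $0$. Suppose that each interval of $E_{i-1}$ contains at least $M_i\ge2$ intervals of $E_i$, separated by gaps of at least $\Delta_i$, where $\Delta_i$ is positive and decreasing. Then
\[ \Hdim\bigcap_iE_i\ge\varliminf_{i\to\infty}\frac{\log(M_2\cdots M_i)}{-\log(M_{i+1}\Delta_{i+1})}. \]
\end{fact}

The function $d(\tau)$ arises as follows. Let $1<\tau<2$ and
\[ f(\omega)=\frac{\eps\omega-1}{(\omega-1)(1+\tau\omega)}\qquad(\omega>1). \]
If $t=\eps\omega-1>0$, then $\eps^2/f(\omega)=2+\tau(\tau-1)+\tau t+2(\tau-1)/t$. This is smallest when $t^2=2(\tau-1)/\tau$. Therefore
\begin{equation}\label{opt}
\max_{\omega>1}f(\omega)=f(\omega^*)=d(\tau),\qquad\text{where }\ \frac1{\omega^*}=\tau-\sqrt{2\tau(\tau-1)}.
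\end{equation}

For the upper bounds, we attach to a type $t_{j+1}$ the numbers
\[ \omega_j=\frac{x_{j+1}}{x_j},\qquad
\lambda_j=\begin{cases}x_j+\tau x_{j+1},&z_j\ge0,\\ (1+\tau)x_{j+1},&z_j<0.\end{cases} \]

\begin{lemma}\label{cover}
Let $\sigma_0>0$. Suppose that
\[ N(t_{j+1},y)\ll2^{\sigma_0(\omega_j-1)\lambda_j}N(t_j,y) \]
for all but finitely many types $t_{j+1}$. Then $\Hdim\UU(\nu_1)\le\sigma_0$.
\end{lemma}

\begin{proof}
The hypothesis gives $N(t_j,y)\le2^{G_j+O(j)}$, where $G_j=\sigma_0\sum_{i<j}(\omega_i-1)\lambda_i$. Consider the points $\theta$ whose sequence begins with a given chain $\nu_1,\dots,\nu_j$ and has given $\gamma_j$ and $x_{j+1}$. They are covered by $O(1)$ intervals of length $2^{-\lambda_j}$. For $z_j\ge0$ this is the first inequality of \eqref{s1}. For $z_j<0$ it follows from the second, since there are then only $O(1)$ choices for $v_j$.

Let $\sigma>\sigma_0$. We claim that, along the sequence of any $\theta\in\UU(\nu_1)$, we have $G_j\le\sigma\lambda_j$ infinitely often. If not, then for all large $j$,
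\[ \frac{G_{j+1}}{x_{j+1}}\le\frac{G_j}{x_j}\cdot\frac{1+(\omega_j-1)\sigma_0/\sigma}{\omega_j}. \]
As $\omega_j\ge(1+\tau)/2$, the last factor is at most a constant less than $1$. So $G_j/x_j\to0$, which contradicts $G_j>\sigma\lambda_j\ge\sigma x_j$.

Thus the intervals attached to types $t_{j+1}$ with $G_j\le\sigma\lambda_j$ cover each point of $\UU(\nu_1)$ infinitely often. Let $\sigma'>\sigma$. By \eqref{types} and $\lambda_j\ge x_{j+1}$, the $\sigma'$-th powers of their lengths have sum at most
\[ \sum_{X\ge2}2^{O(\log^2X)-(\sigma'-\sigma)X}<\infty. \]
Hence $\Hdim\UU(\nu_1)\le\sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmH}]
(i) Write $\omega=\omega^*$. By \eqref{opt}, the hypothesis is equivalent to $(\mu(y)-1)(\tau-1)\omega<\omega-1$. Choose $a>\mu(y)-1\ge1$ and $\delta>0$ with
\begin{equation}\label{adelta}
a\big((\tau-1)\omega+3\delta\big)<\omega-1-2\delta.
\end{equation}
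Since $\|qy\|\gg q^{-a}$, every large $Q$ satisfies
\begin{equation}\label{dio}
\|qy\|>2Q^{1-\omega+2\delta}\qquad\text{for }\ 1\le q\le Q^{(\tau-1)\omega+3\delta}.
\end{equation}
Fix an integer $g\ge1$ with $\omega^{-g}\le\delta$, and put $\eta=\delta/g$. Fix an integer $k\ge2$ with $\omega/(k-1)<\eta$, and put $C=kg$ and $K=320C$. Let $Q_1$ be a sufficiently large prime, and let $Q_{i+1}=Q_i^\omega$.

For $i\le j\le i+g$, define
\[ X_{ij}=Q_j^{(\tau-1)\omega+(j-i+1)\eta},\qquad U_{ij}=Q_j^{1-\omega+(j-i+1)\eta}. \]
Note that $(j-i+1)\eta\le2\delta$, so $U_{ij}<1/2$. In particular, a nonzero vector with $|u(\nu,v)|\le U_{ij}$ has $q\ne0$. Call a node \emph{$i$-good} if its height lies in $[Q_i/K,Q_i]$ and it is $(X_{ij},U_{ij})$-free for all $i\le j\le i+g$. The condition with $j=i+g$ holds automatically by \eqref{dio}, because the height is at most $Q_i\le Q_j^\delta$.

We first find a $1$-good node $(n,m)$ with $n=Q_1$ and $0\le m<n$. Suppose that $(n,m)$ is not $(X_{1j},U_{1j})$-free. Then there are integers $q$ and $r$ with
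\[ 1\le q\le nX_{1j},\qquad|qy-r|\le U_{1j},\qquad r+mq\equiv0\pmod n. \]
If $n$ divided $q$, it would divide $r$, and $q/n$ would violate \eqref{dio}. As $n$ is prime, $q$ therefore determines $r$ and $m$. By \eqref{dio} again, the possible values of $q$ are more than $X_{1j}Q_1^\delta$ away from each other and from $0$. So each $j$ excludes at most $n^{1-\delta}$ values of $m$, and a $1$-good node exists.

Now let $\nu$ be $i$-good. Since $\nu$ is $(X_{ii},U_{ii})$-free and $Q_i^\eta\ge K$, Lemma~\ref{farey} applies with $Q=Q_{i+1}$. Let $v$ be one of the vectors it provides. We claim that $\nu+cv$ is $(i+1)$-good for some $1\le c\le C$.

Fix $j$ with $i+1\le j\le i+g$, and let $X=X_{i+1,j}$ and $U=U_{i+1,j}$. Inequality \eqref{adelta} gives $\omega-2\delta>\tau$ and $X\le Q_j^\omega$. By \eqref{sizes},
\[ U\le Q_j^{1-\omega+2\delta}<\frac{Q_{i+1}^{1-\tau}}{4K}\le|u|\le1,\qquad
\frac q{n|u|}\le4KQ_i^{\tau\omega-1}\le Q_j^{\tau\omega-1}=\frac XU. \]
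So \eqref{hyp} holds. By the choice of $k$, the factor $\Lambda$ in Lemma~\ref{inherit} is at most $Q_j^\eta$. Hence $\Lambda X\le X_{ij}$ and $\Lambda U\le U_{ij}$, and $\nu$ is $(\Lambda X,\Lambda U)$-free. By that lemma, $\nu+cv$ fails to be $(X,U)$-free for at most $k-1$ values of $c$. The $g$ indices $j$ together exclude fewer than $C$ values, and the condition with $j=i+1+g$ is automatic. This proves the claim.

Choose one such child for each $v$, and iterate. We obtain a set $F$ as in \eqref{cantor}, to which Fact~\ref{falc} applies with $M_{i+1}\asymp Q_i^{\eps\omega-1}$ and $\Delta_{i+1}=Q_i^{-2\omega}$. Here
\[ \log(M_2\cdots M_i)\sim\frac{\eps\omega-1}{\omega-1}\log Q_i,\qquad
-\log(M_{i+1}\Delta_{i+1})\sim(1+\tau\omega)\log Q_i. \]
Hence $\Hdim F\ge f(\omega)=d(\tau)$.

(ii) We combine Lemma~\ref{count}~(i) with Lemma~\ref{cover}. By \eqref{opt}, every type satisfies
\begin{equation}\label{generic}
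z_j+2\gamma_j=x_j(\eps\omega_j-1)\le d(\tau)(\omega_j-1)(x_j+\tau x_{j+1})\le d(\tau)(\omega_j-1)\lambda_j.
\end{equation}
This bounds $z_j^++\gamma_j$ when $z_j\ge0$. For $z_j<0$ we use the elementary inequality
\[ \omega-\tau\le(\sqrt\tau-\sqrt{\tau-1})^2\,\omega(\omega-1)\qquad(\omega>1). \]
With \eqref{grow}, it gives
\[ \gamma_j\le x_j(\omega_j-\tau)+O(1)\le d_1(\omega_j-1)\lambda_j+O(1),\qquad
d_1:=\frac{(\sqrt\tau-\sqrt{\tau-1})^2}{1+\tau}. \]
Thus $\Hdim\UU_\tau(y)\le\max\{d(\tau),d_1\}$ for every $y$.

Since $\sqrt{d(\tau)}=(\sqrt2-\sqrt{\tau(\tau-1)})/(1+\tau)$, the inequality $d_1\le d(\tau)$ says that
\[ \sqrt{\tau(\tau+1)}-\sqrt2\le\sqrt{\tau-1}\,(\sqrt{\tau+1}-\sqrt\tau). \]
Multiplying by conjugates turns this into
\[ \sqrt{\tau-1}\,(\tau+2)(\sqrt\tau+\sqrt{\tau+1})\le\sqrt{\tau(\tau+1)}+\sqrt2. \]
The left side increases with $\tau$ and is less than $2.8$ at $\tau=9/8$. The right side exceeds $2\sqrt2>2.8$. This proves (ii).

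(iii) The targets not covered by (i) are rational or have $\mu(y)\ge\sqrt{2\tau/(\tau-1)}>2$. By the Jarn\'ik--Besicovitch theorem, they form a set of dimension less than $1$. It remains to treat the upper bound, and we may assume that $y\in[0,1)$.

Put $\zeta=(\tau-1)d(\tau)$. Fix $\nu_1$, and for each type $t_{j+1}$ let
\[ E(t_{j+1})=\big\{y\in[0,1):\ N(t_{j+1},y)>2^{z_j+\gamma_j+\zeta x_{j+1}}N(t_j,y)\big\}. \]
By Lemma~\ref{count}~(ii) and Markov's inequality, this set has measure $O(2^{-\zeta x_{j+1}})$. It is therefore a union of $O(2^{(\tau-\zeta)x_{j+1}})$ dyadic intervals of length $2^{-\lceil\tau x_{j+1}\rceil}$. By \eqref{types}, the $y$ which lie in infinitely many of the sets $E(t_{j+1})$ form a set of dimension at most $1-\zeta/\tau$. The union of these sets over all $\nu_1$ obeys the same bound.

Take $y$ outside this union. Apart from finitely many types, $N(t_{j+1},y)\ll2^{e_j}N(t_j,y)$ with
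\[ e_j=\gamma_j+\min\{z_j^+,\ z_j+\zeta x_{j+1}\}. \]
If $z_j\ge0$, then $e_j\le d(\tau)(\omega_j-1)\lambda_j$ by \eqref{generic}. If $z_j<0$, then $(\omega_j-1)\lambda_j\ge(\tau-1)x_{j+1}$ by \eqref{grow}, and \eqref{generic} gives
\[ e_j\le\tfrac12(2\gamma_j+z_j)+\tfrac12\zeta x_{j+1}\le d(\tau)(\omega_j-1)\lambda_j. \]
Lemma~\ref{cover} now yields $\Hdim\UU_\tau(y)\le d(\tau)$.
\end{proof}

\section{Proofs of Theorems~\ref{thmO} and \ref{thmP}}\label{sec4}

For an arbitrary irrational $y$, suitable scales are supplied by its continued fraction. Call $Q$ \emph{adapted} if $Q=s^{2/\tau}$, where $s$ is the denominator of a convergent of $y$.

\begin{lemma}\label{adapted}
Let $y$ be irrational and $1<\tau<2$. If $Q$ is adapted and large, then Lemma~\ref{farey} with $C=1$ applies to every node of height $n\le Q^{\eps/4}$.
\end{lemma}

\begin{proof}
We have $\|qy\|>1/(2s)$ for $1\le q<s$. Since $s=Q^{\tau/2}$,
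\[ nKQ^{\tau-1}\le KsQ^{-\eps/4}<s,\qquad Kn/Q\le Ks^{-1}Q^{-\eps/4}<1/(2s). \]
So the node is $(KQ^{\tau-1},Kn/Q)$-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmO}]
For the lower bound we may assume that $\mu<\infty$. Start with the node $(1,0)$ and a large $Q_1$. Let $Q_{i+1}$ be the least adapted number which is at least $Q_i^{4/\eps}$. Large consecutive denominators $s<s'$ of convergents satisfy $s'\le s^\mu$, so $Q_{i+1}\le Q_i^{4\mu/\eps}$.

Lemma~\ref{adapted} produces a set $F$ as in \eqref{cantor}. Fact~\ref{falc} applies to it with $M_{i+1}\asymp Q_{i+1}^\eps/Q_i\ge Q_{i+1}^{3\eps/4}$ and $\Delta_{i+1}=Q_{i+1}^{-2}$. Hence
\[ \Hdim F\ge\frac{3\eps/4}{1+4\tau\mu/\eps}\ge\frac{3\eps^2}{32\mu}\ge\frac{\eps^2}{11\mu}. \]

For the upper bound, let $1<\kappa<\mu$, and take a fraction $r/s$ with $|y-r/s|<s^{-\kappa}$ and $s$ large. Put $X=(2As)^{1/(\tau-1)}$ and $Y=s^{\kappa-1}/2$. Let $\theta\in\UU(\nu_1)$. If $r_i/q_i\ne r/s$, then \eqref{s2} gives
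\[ \frac1{sn_{i+1}}\le\frac1{sq_i}\le s^{-\kappa}+An_{i+1}^{-\tau}, \]
so that $n_{i+1}\le X$ or $n_{i+1}\ge Y$.

Let $j$ be the last index with $n_j\le X$. If $n_{j+1}\ge Y$, then $|\theta-\xi(\nu_j)|\ll1/Y$ by \eqref{s1}. Otherwise $r_j/q_j=r/s$. Then $r_{j+1}/q_{j+1}\ne r/s$, so $n_{j+2}\ge Y$ and $|\theta-\xi(\nu_{j+1})|\ll1/Y$. By \eqref{pencil}, both $\xi(\nu_j)$ and $\xi(\nu_{j+1})$ lie within $s^{-\kappa}$ of $p_j/q_j$. So $|\theta-\xi(\nu_j)|\ll1/Y$ in this case too.

By Lemma~\ref{count}~(i) and \eqref{types}, there are at most $X^{1+o(1)}$ possibilities for $\nu_j$. Letting $s\to\infty$, we get $\Hdim\UU(\nu_1)\le1/((\tau-1)(\kappa-1))$. Now let $\kappa\to\mu$.
\end{proof}

The packing dimension of a bounded set is at most its upper box dimension. In the other direction we have the following consequence of Baire's theorem.

\begin{fact}[{\cite[Lemma 2.8.1]{BP}}]\label{baire}
Let $F\subset\mathbb R$ be compact and nonempty. If $F\cap V$ has upper box dimension at least $\sigma$ for every open set $V$ meeting $F$, then $\Pdim F\ge\sigma$.
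\end{fact}

\begin{proof}[Proof of Theorem~\ref{thmP}]
(i) \emph{The countable cases.} Suppose that $\UU_\tau(y)\ne T(y)$. By \eqref{s2}, $|y-r_j/q_j|\le Aq_j^{-\tau}$ with $q_j\to\infty$. If $y$ were rational, this would force $r_j/q_j=y$ for all large $j$, contrary to \eqref{s2}. So $y$ is irrational and $\mu(y)\ge\tau$.

(ii) \emph{The lower bounds.} We build two sets $F$ as in \eqref{cantor}, starting from the node $(1,0)$. In both, the scales grow so fast that $Q_i=Q_{i+1}^{o(1)}$. An open set meeting $F$ contains intervals of every large generation. By Fact~\ref{baire}, it is thus enough to count separated points of $F$ in one interval of generation $i$.

If $\tau<2$, take the $Q_{i+1}$ adapted and use Lemma~\ref{adapted}. Each interval of generation $i$ then contains $Q_{i+1}^{\eps-o(1)}$ points of $F$ which are $Q_{i+1}^{-2}$ apart. Hence $\Pdim F\ge1-\tau/2$.

Now let $\tau<\mu$. Take a sequence of reduced fractions $r/s$ along which $-\log|y-r/s|/\log s\to\mu$. At step $i$, choose one very far along this sequence, and define $Q=Q_{i+1}$ by $Q^{-\tau}=2|y-r/s|$. Then $s=Q^{\tau/\mu+o(1)}$. For a node $\nu=(n,m)$ of generation $i$, write $(r/s+m)/n=p/q$ in lowest terms, so that $s\le q\le ns$. As children of $\nu$, take all nodes $\nu+c(q,p)$ with heights in $[Q/2,Q]$. There are $Q^{1-\tau/\mu+o(1)}$ of them.

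By \eqref{pencil}, $|\xi(\nu)-p/q|$ is half the radius of $I(\nu,Q)$, and the centres of the children lie between $p/q$ and $\xi(\nu)$. These centres are at least
\[ q\,|y-r/s|\,Q^{-2}\ge\tfrac12sQ^{-2-\tau} \]
apart. As $Q_{i+2}$ is much larger than $Q$, the intervals of the children lie in $I(\nu,Q)$ and are separated by at least half this distance. Hence
\[ \Pdim F\ge\frac{1-\tau/\mu}{2+\tau-\tau/\mu}. \]

(iii) \emph{The upper bound.} Take a finite $\kappa>\mu$, or $\kappa=\infty$ if $\mu=\infty$, and let
\[ P=\max\left\{\frac\eps2,\ \frac{\kappa-\tau}{(2+\tau)(\kappa-\tau)+\tau^2-1}\right\}\in(0,1). \]
It suffices to show that $\UU(\nu_1)$ has upper box dimension at most $P$.

Consider the sequence of a point $\theta\in\UU(\nu_1)$. If $\kappa$ is finite, then $q_j^{-\kappa}\ll|y-r_j/q_j|\ll n_{j+1}^{-\tau}$, and so $\tau\gamma_j\le(\kappa-\tau)\ell_j+O(1)$. By the definition of $P$, this gives
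\begin{equation}\label{gam}
\big(1-(2+\tau)P\big)\gamma_j\le P(\tau-1/\tau)\ell_j+O(1).
\end{equation}
If $\kappa=\infty$, then $P\ge1/(2+\tau)$ and \eqref{gam} is trivial.

Put $\beta_j=x_j+\tau x_{j+1}$ and $\alpha_j=(1+\tau)x_{j+1}$. We show by induction that
\begin{equation}\label{peaks}
H_j+z_j^+\le P(\beta_j+z_j^+)+O(j),\qquad H_{j+1}\le P(\alpha_j+\gamma_j)+O(j).
\end{equation}
If $z_j\ge0$, then $H_j\le x_j$ gives
\begin{align*}
H_j+z_j&\le2\ell_j-\tau x_{j+1}\le\eps\ell_j\le2P\ell_j=P(\beta_j+z_j),\\
H_{j+1}&\le2\ell_j-\tau x_{j+1}+\gamma_j\le\eps x_{j+1}\le P\alpha_j.
\end{align*}
Let $z_j<0$. The induction hypothesis (or $H_1=0$) and \eqref{grow} give $H_j\le P(x_j+\ell_j)+O(j)$. This implies the first inequality of \eqref{peaks}. Together with \eqref{grow} and \eqref{gam}, it also gives
\[ H_{j+1}\le P(1+1/\tau)\ell_j+\gamma_j+O(j)\le P\big((1+\tau)\ell_j+(2+\tau)\gamma_j\big)+O(j), \]
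which is the second. Each step adds only $O(1)$ to the error, so \eqref{peaks} is proved.

We now cover $\UU(\nu_1)$ by intervals of length $2^{-S}$, where $S$ is large. For each $\theta$ choose $j$ with $\beta_j\le S<\beta_{j+1}$. Then $x_{j+1}\le S$, so $j\ll\log S$ and only $2^{o(S)}$ types $t_{j+1}$ occur. Fix one of them. By \eqref{s1} and Lemma~\ref{count}~(i), the corresponding points have the following three covers, up to factors $2^{o(S)}$ in the number of intervals:
\begin{itemize}
\item $2^{H_j}$ intervals of length $2^{-\beta_j}$, near the points $\xi(\nu_j)$;
\item $2^{H_j+z_j^+}$ intervals of length $2^{-\alpha_j}$, near the points $p_j/q_j$;
\item $2^{H_{j+1}}$ intervals of length $2^{-S}$, near the points $\xi(\nu_{j+1})$.
\end{itemize}
After subdividing, we need at most $2^{W+o(S)}$ intervals of length $2^{-S}$, where
\[ W=\min\big\{H_j+S-\beta_j,\ \ H_j+z_j^++(S-\alpha_j)^+,\ \ H_{j+1}\big\}. \]
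Use the first term if $S\le\beta_j+z_j^+$, the second if $\beta_j+z_j^+<S\le\alpha_j+\gamma_j$, and the third otherwise. Since $0<P<1$, \eqref{peaks} gives $W\le PS+O(j)$ in each case. So the upper box dimension is at most $P$, and we let $\kappa\to\mu$.

Finally, for finite $\mu$ the upper bound equals $1-\tau/2$ exactly when $(\mu-2)(\tau^2-2)\le2-\tau$. For $\mu=\infty$ it does so exactly when $\tau\le\sqrt2$. This gives the last assertion.
\end{proof}

\section{Examples}\label{sec5}

\begin{example}
Let $\mu(y)=2$. This is the case for badly approximable numbers, for $e$, and, by Roth's theorem \cite{Ro}, for all real algebraic irrationals. Then $\UU_\tau(y)$ is countable for $\tau>2$, and
\[ d(\tau)\le\Hdim\UU_\tau(y)\le\Pdim\UU_\tau(y)=1-\frac\tau2\qquad(1<\tau<2). \]
The first inequality is an equality for $\tau\le9/8$. For instance,
\[ \Hdim\UU_{9/8}(\sqrt[3]2)=\left(\frac7{3+8\sqrt2}\right)^2=0.239\ldots,\qquad
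\Pdim\UU_{9/8}(\sqrt[3]2)=\frac7{16}. \]
\end{example}

\begin{example}
Any finite irrationality measure gives exact dimensions on an interval of exponents. The bound $\mu(\pi)<7.11$ of Zeilberger and Zudilin \cite{ZZ} already yields
\begin{align*}
\Hdim\UU_\tau(\pi)&=d(\tau)&&\text{for }1<\tau\le1.04,\\
\Pdim\UU_\tau(\pi)&=1-\tau/2&&\text{for }1<\tau\le1.45.
\end{align*}
\end{example}

\begin{example}\label{exL}
Let $y$ be a Liouville number. The sets $\UU_\tau(y)$ decrease as $\tau$ grows, so Theorem~\ref{thmO} gives $\Hdim\UU_\tau(y)=0$ for every $\tau>1$. The two bounds of Theorem~\ref{thmP} coincide, and
\[ \Pdim\UU_\tau(y)=\begin{dcases}1-\frac\tau2,&1<\tau\le\sqrt2,\\ \frac1{2+\tau},&\tau\ge\sqrt2.\end{dcases} \]
By Theorem~\ref{thmP}, no target gives a larger value. This is therefore the best possible bound valid for all $y$, and it is smaller than the bound $1/(1+\tau)$ of \cite{Ag} for every $\tau>1$. It also shows that the packing dimension is the same for all irrational targets precisely when $\tau\le\sqrt2$.
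\end{example}

\end{document}
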